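\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{{\rm g}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\title[Wave equations with mixed boundary conditions]
{On Strichartz estimates and the critical wave equation with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $(M,\g)$ be a smooth compact Riemannian manifold of dimension $n\ge2$ with boundary $Y$, and let $A$ be a nonnegative self-adjoint realization of $-\Delta_\g$. The scale invariant Strichartz estimates for the wave equation $(\p_t^2+A)u=0$ are the inequalities
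\begin{equation}\label{E:str}
\|e^{it\sqrt A}h\|_{L^p([0,1];L^q(M))}\le C\|(1+A)^{\gamma/2}h\|_{L^2(M)},
\qquad \gamma=\frac n2-\frac nq-\frac1p .
\end{equation}
When $Y$ is empty they hold if $2<p\le\infty$, $2\le q<\infty$ and $\frac2p+\frac{n-1}q\le\frac{n-1}2$; see Kapitanski \cite{Kap} and Mockenhaupt, Seeger and Sogge \cite{MSS}.

In the presence of a boundary part of this range can be lost, as was shown by Ivanovici \cite{Iv}. For Dirichlet or Neumann conditions, Burq, Lebeau and Planchon \cite{BLP} and Burq and Planchon \cite{BP} derived estimates of the form \eqref{E:str} from the spectral cluster bounds of Smith and Sogge \cite{SS}. Blair, Smith and Sogge \cite{BSS2} then proved \eqref{E:str} when
\begin{equation}\label{E:range}
\frac1p+\frac1q\le\frac12,\qquad \frac3p+\frac{n-1}q\le\frac{n-1}2 ,
\end{equation}
and for $n\ge3$ this range was recently enlarged by Gao, Zhang and Zhang \cite{GZZ}.

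A principal application is to the defocusing equation
\begin{equation}\label{E:nlw}
(\p_t^2+A)u+|u|^{k-1}u=0,\qquad (u,\p_tu)|_{t=0}=(u_0,u_1),
\end{equation}
in dimension three. The Sobolev inequality gives well-posedness in the energy space for $k\le3$, whereas the critical power is $k=5$. Global well-posedness for $k=5$ is due to Grillakis \cite{Gr} and Shatah and Struwe \cite{ShSt} on $\RR^3$. On bounded domains it was proved in \cite{BLP} for the Dirichlet condition and in \cite{BP} for the Neumann condition.

This leaves the mixed, or Zaremba, problem, in which $u=0$ on a set $\Gamma\subset Y$ and $\p_\nu u=0$ on $Y\setminus\Gamma$. The linear estimates above rest on an odd or even reflection of the solution across $Y$. No such reflection exists near a point where the two conditions meet. Waves are diffracted there, and eigenfunctions need not belong to $H^2$. As far as we know, neither \eqref{E:str} nor the well-posedness of \eqref{E:nlw} for $k>3$ has been established for the mixed problem on a general smooth domain. For the related Robin condition with a constant coefficient, S\'anchez Sanz \cite{San} has obtained estimates in a two dimensional model domain, and has asked whether they are uniform in the coefficient.

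In this paper we prove estimates which require no regularity of the boundary condition. Suppose that $A$ is the operator of a closed quadratic form
$$
Q(u)=\int_M|\nabla u|^2+b(u|_Y),\qquad u\in V,\qquad H^1_0(M)\subset V\subset H^1(M),
$$
where $b$ is a nonnegative quadratic form on the traces of elements of $V$. We call $A$ \emph{Markovian} if, in addition, $(1+sA)^{-1}$ is a contraction in the $L^\infty$ norm for every $s>0$. By the Beurling--Deny criteria \cite[\S1.3]{Dav}, one example is $b(f)=\int_Y\kappa|f|^2$ on its natural domain, for any measurable $\kappa:Y\to[0,\infty]$. The choice $\kappa=\infty$ on $\Gamma$ and $\kappa=0$ elsewhere gives the mixed Laplacian $A_\Gamma$ of an arbitrary measurable set $\Gamma$.

\begin{theorem}\label{T:str}
Let $4<p<\infty$ and $2<q<\infty$, and suppose that both inequalities in \eqref{E:range} are strict. Then \eqref{E:str} holds for every Markovian realization $A$, with a constant depending only on $(M,\g)$, $p$ and $q$.
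\end{theorem}

For $n=3$ this includes the $L^5L^{10}$ estimate for solutions of finite energy. We say that a closed subset $\Gamma$ of the surface $Y$ is \emph{regular} if each point of its relative boundary is the origin of a chart of $Y$ in which $\Gamma$ is either the epigraph of a Lipschitz function or star-shaped about the origin. All Lipschitz interfaces are allowed, as are checkerboard patterns.

\begin{theorem}\label{T:nlw}
Let $n=3$, let $A$ be Markovian, and let $(u_0,u_1)\in V\times L^2(M)$. Then \eqref{E:nlw} has a unique solution
$$
u\in C(\RR;V)\cap C^1(\RR;L^2(M))\cap L^5_{\rm loc}(\RR;L^{10}(M))
$$
in each of the following cases:
\begin{enumerate}
\item[(i)] $1<k<5$;
\item[(ii)] $k=5$ and the data are small, the threshold depending only on $(M,\g)$;
\item[(iii)] $k=5$ and $A=A_\Gamma$ with $\Gamma$ regular, for data of any size.
\end{enumerate}
\end{theorem}

The range in Theorem~\ref{T:str} is smaller than the one known for pure Dirichlet or Neumann conditions. We do not know whether $p>4$ is necessary, nor whether the hypothesis on $\Gamma$ in (iii) can be removed.

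The exponents can be explained heuristically as follows. A wave of frequency $\la$ meeting $Y$ at angle $\theta\ge\la^{-1/3}$ keeps roughly that angle for a time $\theta$. On such an interval its angular localization improves the Strichartz estimate by a factor $\theta^\sigma$. Summing over the intervals costs $\theta^{-1/p}$, and \eqref{E:range} is the condition $\sigma\ge1/p$. A rough boundary condition also produces an evanescent field, and this is not controlled by propagation. In the layer of thickness $(\la\theta)^{-1}$, a wave with a smaller angle $\theta'$ has relative amplitude $\eps=(\theta'/\theta)^{1/2}$. It is reflected about $1/\theta'$ times, and positivity of $b$ allows each reflection to excite about $\eps^{-2}$ evanescent pulses of that amplitude. This gives $\theta^{-1}\eps^{-4}$ pulses of size $\eps$, which can be summed in $\ell^p$ when $p>4$.

Summation over time intervals of frequency dependent length is a standard device; see for instance \cite{Ta2,BSS1}. The angular decomposition and the gain $\theta^\sigma$ are taken from \cite{SS,BSS2}. Spectral cutoffs in a tangential operator and extensions across $Y$ are also used in \cite{GZZ}, and our bounds for traces are of the type proved by Tataru \cite{Ta1}. For flat screens of arbitrary shape, Ha-Duong \cite{HD} and Chandler-Wilde and Hewett \cite{CH} used the sign of a boundary symbol in place of regularity to prove coercivity. The main new step here is the count of evanescent pulses in Lemma~\ref{L:count}.

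Section 2 reduces Theorem~\ref{T:str} to estimates for a fixed angle, and section 3 proves two dispersive bounds. Section 4 treats the propagating terms without using the boundary condition. The evanescent terms are estimated in section 5, and section 6 contains the proof of Theorem~\ref{T:nlw}.

\subsection*{Notation}
We write $D=-i\p$ and $\langle s\rangle=(1+s^2)^{1/2}$. The constants implied by $\lesssim$ never depend on $A$, $\la$ or $\theta$. Mixed norms $L^pL^q$ are taken over $t\in\RR$ unless an interval is shown, and
$$
\|w\|_*=\|w\|_{L^2L^2}+\|w\|_{L^\infty L^2}.
$$
We fix an even smooth function $0\le\chi\le1$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. We also fix a Schwartz function $\eta$ with $|\eta|\ge1$ on $[0,1]$ and $\widehat\eta$ supported in $[-1,1]$.

\section{Reductions}

Set
$$
\alpha=\tfrac12-\tfrac1q,\qquad \sigma=\min\bigl(\alpha,\ (n-1)\alpha-\tfrac2p\bigr).
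$$
Then $\gamma=n\alpha-\frac1p$, and the strict form of \eqref{E:range} says that $\sigma>\frac1p$.

The semigroup $e^{-sA}$ is contractive on $L^1$, and $Q$ dominates the Dirichlet integral. Nash's inequality on $M$ therefore gives $\|e^{-sA}\|_{L^2\to L^\infty}\lesssim s^{-n/4}$ for $s\le1$; see \cite[\S2.4]{Dav}. This handles any bounded part of the spectrum. For large dyadic $\la$, consider
$$
u(t)=\eta(t)e^{it\sqrt A}h,\qquad h=1_{[\la,2\la)}(\sqrt A)h,\qquad \|h\|_{L^2}=1,
$$
and let $C_\la<\infty$ be the supremum of $\|u\|_{L^pL^q}$ over such $h$. The time frequencies of $u$ lie in $[\la/2,3\la]$. Since $p,q\ge2$, the Littlewood--Paley inequality in the variable $t$ reduces Theorem~\ref{T:str} to the bound $C_\la\lesssim\la^\gamma$.

Take geodesic normal coordinates $(z,y)\in[0,z_0]\times Y$ with $z_0<\frac14$, so that $\g=dz^2+\g_z$. Extend the metrics $\g_z$ smoothly to $z\in\RR/\ZZ$, and let $Z=(\RR/\ZZ)\times Y$. We use the measure $dz\,dy$, where $dy$ is the volume of $\g_0$. Let $R(z)$ be the operator on $L^2(Y)$ with form $\int|\nabla_y\varphi|^2_{\g_z}dy$, and put
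$$
\rho=R(0)^{1/2},\qquad \omega=D_t-\rho,\qquad r=D_t^2-\rho^2,\qquad P=D_z^2+R(z).
$$
For $|z|\le z_0$ we have $R(z)=\rho^2+zB(z)$, where $B$ is a smooth family of symmetric second order differential operators on $Y$. Thus
$$
L:=D_t^2-P=\p_z^2+r-zB(z).
$$
The \emph{spectrum} of a function will mean its joint spectrum for the commuting operators $D_t$ and $\rho$. We write $\tau$ for the time frequency.

Let $v=\chi(2z/z_0)u$, regarded as a function on $z>0$. Since $P+\Delta_\g$ has order one,
\begin{equation}\label{E:v}
\|v\|_*+\la^{-1}\|\nabla_{t,z,y}v\|_*+\la^{-1}\|Lv\|_*\lesssim1 .
\end{equation}
The traces $f=v|_{z=0}$ and $g=\p_zv|_{z=0}$ are Schwartz functions of $t$ with values in $H^{1/2}(Y)$ and $H^{-1/2}(Y)$ respectively. Green's formula and the identity $\langle Au,u\rangle=Q(u)$ give
\begin{equation}\label{E:sign}
\langle g(t),f(t)\rangle=b(f(t))\ge0\qquad\text{for every }t .
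\end{equation}

We next remove the high tangential frequencies. Let $K\ge2$, let $\theta_1$ be a dyadic number with $\theta_1^2\ge2K$, and let $\zeta=\chi(z/c\theta_1^2)$. Here $c>0$ is a small constant depending on $K$, with $32c\theta_1^2\le z_0$. The operator
$$
\bigl(1-\chi(\rho/K\la)\bigr)\,\zeta\,(1+\la^{-2}A)^{-1}
$$
has norm $O(K^{-1})$ on $L^2$, because $\|\nabla(1+\la^{-2}A)^{-1}\|_{L^2\to L^2}\le\la$. It has norm $O(1)$ on $L^\infty$, because $A$ is Markovian and the multipliers $\chi(\rho/K\la)$ are uniformly bounded on $L^\infty(Y)$. These constants are independent of $K$ and $c$. Interpolating, and applying the result to $(1+\la^{-2}A)u$, we can fix $K$ so that
$$
\|(1-\chi(\rho/K\la))\zeta u\|_{L^pL^q}\le\tfrac12C_\la .
$$
From now on constants may depend on $K$ and $c$.

In the interior $A$ acts as $-\Delta_\g$. Elliptic regularity and duality then show that, on compact subsets of the interior, $\p_t^ju(t)$ has $H^s$ norm $O(\la^{s+j}\langle t\rangle^{-2})$ for all real $s$. The estimates for a closed manifold containing $M$, with Duhamel's formula, give $\|(1-\zeta)u\|_{L^pL^q}\lesssim\la^\gamma$. It remains to bound $\chi(\rho/K\la)\zeta v$.

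To each $\theta$ with $\la^{-1/3}\le\theta\le\theta_1$ we associate
$$
\mu=\la\theta,\qquad \delta=\la\theta^2,\qquad v_\theta=\chi(z/c\theta^2)\chi(\omega/\delta)v .
$$
We will often use that $\mu\theta^2=\delta\theta=\la\theta^3\ge1$. The choice of $\theta_1$ gives $\chi(\rho/K\la)\zeta v=\chi(\rho/K\la)v_{\theta_1}$, so it is enough to bound $v_{\theta_1}$. Write $\chi(x/4)-\chi(x)=m_+(x)+m_-(x)$, with $m_\pm$ supported in $\pm[1,8]$. Then $v_{2\theta}-v_\theta=w_\theta^++w_\theta^-+w_\theta^0$, where
$$
w_\theta^\pm=\chi(z/c\theta^2)\,m_\pm(\omega/\delta)v,\qquad
w_\theta^0=\bigl(\chi(z/4c\theta^2)-\chi(z/c\theta^2)\bigr)\chi(\omega/4\delta)v .
$$
We call these the hyperbolic, elliptic and interior terms. The glancing term is $v_{\theta_0}$, where $\theta_0$ is the dyadic number in $[2\la^{-1/3},4\la^{-1/3})$. As $\sigma>1/p$, Theorem~\ref{T:str} follows by summing the next estimates over dyadic $\theta$.

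\begin{theorem}\label{T:angle}
For dyadic $\theta\in[\theta_0,\theta_1)$, the functions $w=w_\theta^+,\,w_\theta^-,\,w_\theta^0$ satisfy
\begin{equation}\label{E:goal}
\|w\|_{L^pL^q}\lesssim\la^\gamma\theta^{\sigma-1/p}.
\end{equation}
The same holds for $w=v_{\theta_0}$ with $\theta=\theta_0$.
\end{theorem}

We record some properties of the cutoffs in $\omega$. Let $m$ be smooth and supported in $[-20,20]$, and write $m(x)=\int\check m(s)e^{-isx}ds$. Then
\begin{equation}\label{E:conv}
m(\omega/\delta)w(t)=\int\delta\check m(\delta s)\,e^{is\rho}w(t-s)\,ds ,
\end{equation}
so $m(\omega/\delta)$ is bounded on $L^2L^2$ and $L^\infty L^2$. Let $\Pi$ be the spectral projection onto $\rho\le C_0\la$, where $C_0=4+20\theta_1^2$. On functions with $\tau\in[\la/4,4\la]$ we have $m(\omega/\delta)=\Pi\, m(\omega/\delta)$, and in either norm
\begin{equation}\label{E:comm}
\|r\,m(\omega/\delta)\|\lesssim\mu^2,\qquad \|\Pi B(z)\|\lesssim\la^2,\qquad
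\|[m(\omega/\delta),B(z)]\|\lesssim\la\theta^{-2}.
\end{equation}
The first bound follows from $r=\omega(\omega+2\rho)$, and the second holds since $B$ has order two. For the third, $[\rho,B]$ is a pseudodifferential operator of order two. By Duhamel's formula, $[e^{is\rho},B]$ therefore has norm $O(|s|)$ from $L^2$ to $H^{-2}$ and from $H^2$ to $L^2$. Now use \eqref{E:conv} and the identity $[m,B]=\Pi[m,B]+(1-\Pi)[m,B]\Pi$.

\section{The dispersive estimates}

Our first estimate uses only the dispersion along $Y$. Let $I$ range over the intervals $[j/\delta,(j+1)/\delta]$, $j\in\ZZ$. For a function $w$ defined for $z>0$, or for $z\in\RR/\ZZ$, set
$$
a_I(w)=\delta^{1/2}\sum_{i,j\in\{0,1\}}\|(\p_z/\mu)^i(\omega/\delta)^jw\|_{L^2(I;L^2)} .
$$

\begin{lemma}\label{L:layer}
If $w=\Pi w$, then $\|w\|_{L^p(I;L^q)}\lesssim\la^\gamma\theta^\sigma a_I(w)$. In particular \eqref{E:goal} holds if $\sum_Ia_I(w)^p\lesssim\theta^{-1}$.
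\end{lemma}

\begin{proof}
Let $\frac1{p_1}=\min(\frac1p,\frac{(n-2)\alpha}2)$, so that $\sigma-\alpha=\frac2{p_1}-\frac2p$. Apply the $L^{p_1}L^q$ Strichartz estimate on the closed manifold $Y$, or Bernstein's inequality if $n=2$, and then H\"older's inequality on $I$. This gives
$$
\|e^{it\rho}\Pi\|_{L^2(Y)\to L^p(I;L^q(Y))}\lesssim
\la^{(n-1)\alpha-\frac1{p_1}}\delta^{\frac1{p_1}-\frac1p}=\la^\gamma\theta^\sigma\mu^{-\alpha}.
$$
By Duhamel's formula, any function $\varphi=\Pi\varphi$ on $I\times Y$ satisfies
$$
\|\varphi\|_{L^p(I;L^q(Y))}\lesssim\la^\gamma\theta^\sigma\mu^{-\alpha}\delta^{1/2}
\bigl(\|\varphi\|_{L^2(I\times Y)}+\delta^{-1}\|\omega\varphi\|_{L^2(I\times Y)}\bigr).
$$
In the normal variable, $\|w\|_{L^q_z}\lesssim\mu^\alpha(\|w\|_{L^2_z}+\mu^{-1}\|\p_zw\|_{L^2_z})$. Minkowski's inequality moves the $L^2_z$ norm outside, and we apply the previous bound for each $z$.
\end{proof}

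The second estimate applies to approximate solutions defined on both sides of $z=0$. Put
$$
\|w\|_X=\|w\|_{L^2L^2}+\theta\la^{-1}\|Lw\|_{L^2L^2}.
$$

\begin{lemma}\label{L:free}
Suppose that $w,\p_z^2w\in L^2(\RR\times Z)$, that $w$ is supported in $|z|\le8c\theta^2$, and that $\tau\in[\la/4,4\la]$ and $|\omega|\le10\delta$ on its spectrum. Then
$$
\|w\|_{L^pL^q}\lesssim\la^\gamma\theta^{\sigma-1/2}\|w\|_X .
$$
\end{lemma}

\begin{proof}
Let $\chi_\mu=\chi(D_z/C_1\mu)$ with $C_1$ large, and consider first $w'=(1-\chi_\mu)w$. We have
$$
\Pi Lw=(\p_z^2+r-\widetilde B(z))w,\qquad \widetilde B(z)=\chi(z/8c\theta^2)\,z\,\Pi B(z)\Pi .
$$
The operator $\widetilde B(z)$ is $O(\mu^2)$ and its derivative in $z$ is $O(\la^2)$. Hence $[\chi_\mu,\widetilde B]=O(\la^2/\mu)$. In $L^2$ norms it follows that
$$
C_1^2\mu^2\|w'\|\le\|\p_z^2w'\|\le C\mu^2\|w'\|+C\la\theta^{-1}\|w\|_X ,
$$
with $C$ independent of $C_1$. For $C_1$ large we obtain $\|w'\|+\mu^{-1}\|\p_zw'\|\lesssim(\delta\theta)^{-1}\|w\|_X$. Thus $\sum_Ia_I(w')^2\lesssim\theta^{-1}\|w\|_X^2$, and Lemma~\ref{L:layer} gives the bound for $w'$.

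Next let $S=\beta(\sqrt P/\la)$, where $\beta\in C_c^\infty(0,\infty)$ is real and equals $1$ on $[\frac18,8]$. The spectral theorem gives $\|(1-S)w\|\lesssim\la^{-2}\|Lw\|$. By Bernstein's inequality in $t$, $y$ and $z$,
$$
\|\chi(\rho/C_0\la)\chi_\mu(1-S)w\|_{L^pL^q}\lesssim\la^{\gamma+\frac12}\theta^\alpha(\la\theta)^{-1}\|w\|_X
\lesssim\la^\gamma\theta^{\sigma-\frac12}\|w\|_X .
$$
The operator $\chi(\rho/C_0\la)$ fixes $\chi_\mu w$ and is bounded on $L^q$, so only $\chi_\mu Sw$ is left. We claim that on time intervals of bounded length
\begin{equation}\label{E:gain}
\|\chi_\mu e^{it\sqrt P}Sh\|_{L^pL^q}\lesssim\la^\gamma\theta^\sigma\|h\|_{L^2(Z)} .
\end{equation}
To finish from here, note that $\|(D_t-\sqrt P)w\|\lesssim\la^{-1}\|Lw\|$, since $\tau\ge\la/4$. Apply \eqref{E:gain} and Duhamel's formula on intervals of length $\theta$, averaging over the initial time in each. Summing with $\ell^2\subset\ell^p$ gives the required bound for $\chi_\mu Sw$.

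It suffices to prove \eqref{E:gain} on a short fixed interval. The kernel of $\chi_\mu$ is $O(\la^{-\infty})$ at any fixed distance from the diagonal, so we may work in a coordinate patch $x=(y,z)$, with dual variable $\xi=(\xi',\xi_n)$. By the standard parametrix \cite[Chapter 4]{So}, the kernel of $e^{it\sqrt P}S^2\chi_\mu$ is, up to $O(\la^{-\infty})$,
$$
\int e^{i(\phi(t,x,\xi)-x'\cdot\xi)}a(t,x,\xi)\,\chi(\xi_n/C_1\mu)\,d\xi .
$$
Here $a$ is a symbol of order zero supported in $|\xi|\approx\la$, and $\phi=x\cdot\xi+t|\xi|_\g+t^2\phi_1$ with $\phi_1$ smooth and homogeneous of degree one. The Hessian of $|\xi|_\g$ in $\xi'$ has rank at least $n-2$. Stationary phase for fixed $\xi_n$ therefore bounds the kernel by $C\la^n\theta(\la|t|)^{-\nu}$ for $0\le\nu\le\frac{n-2}2$. The usual bound $C\la^n(\la|t|)^{-(n-1)/2}$ also holds, since $\chi_\mu$ is bounded on $L^1$. Taking geometric means,
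$$
\|\chi_\mu e^{it\sqrt P}S^2\chi_\mu\|_{L^1\to L^\infty}\lesssim
\la^n\theta^{\min(1,\,n-1-2\nu)}(\la|t|)^{-\nu},\qquad0\le\nu\le\tfrac{n-1}2 .
$$
Take $\nu=1/(p\alpha)$ and interpolate with the $L^2$ bound. The $L^{q'}\to L^q$ norm is then $O(\la^{2\gamma}\theta^{2\sigma}|t|^{-2/p})$. Duality and the Hardy--Littlewood--Sobolev inequality yield \eqref{E:gain}.
\end{proof}

\section{The propagating terms}

\begin{lemma}\label{L:basic}
Let $m$ and $\beta$ be fixed smooth functions supported in $[-20,20]$ and $[-8,8]$ respectively. For $\la^{-1/3}\le\theta\le\theta_1$, the function $w=\beta(z/c\theta^2)m(\omega/\delta)v$ satisfies, on $z>0$,
\begin{equation}\label{E:basic}
\|w\|_*+\mu^{-1}\|\p_zw\|_*+\la^{-1}\|D_tw\|_*+\theta\la^{-1}\|Lw\|_*\lesssim1 .
\end{equation}
In addition,
\begin{equation}\label{E:trace}
\|m(\omega/\delta)f\|_*\lesssim\mu^{1/2},\qquad \|m(\omega/\delta)g\|_*\lesssim\mu^{3/2}.
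\end{equation}
\end{lemma}

\begin{proof}
Write $m$ for $m(\omega/\delta)$, and work on $0<z<8c\theta^2$. By \eqref{E:v} and \eqref{E:comm},
$$
\p_z^2mv=mLv-r\,mv+z\,mBv=O(\mu^2),\qquad Lmv=mLv+z[m,B]v=O(\la)
$$
in the norm $\|\cdot\|_*$. The interval in $z$ has length $\gtrsim\mu^{-1}$. The one dimensional interpolation and trace inequalities at scale $\mu^{-1}$ therefore give $\|\p_zmv\|_*\lesssim\mu$ and \eqref{E:trace}. Finally, commuting $\p_z^2$ with $\beta(z/c\theta^2)$ produces terms of size $\theta^{-2}\mu+\theta^{-4}\lesssim\la/\theta$.
\end{proof}

For the glancing term, apply the lemma with $m(x)=\chi(x)$ and $m(x)=x\chi(x)$. We obtain $a_I(v_{\theta_0})\lesssim1$ and $\sum_Ia_I(v_{\theta_0})^2\lesssim\la\theta_0^2\approx\theta_0^{-1}$. Hence \eqref{E:goal} follows from Lemma~\ref{L:layer}.

The hyperbolic term will be continued to $z<0$ by solving an equation in the normal variable.

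\begin{lemma}\label{L:ext}
Let $w\in H^2((0,\infty);L^2(\RR\times Y))$ vanish for $z\ge2c\theta^2$. Suppose that $\tau\in[\la/4,4\la]$ and $\omega\in[\delta/2,9\delta]$ on its spectrum. Then
\begin{equation}\label{E:hyp}
\mu\|w|_{z=0}\|_{L^2}+\|\p_zw|_{z=0}\|_{L^2}\lesssim\la\|w\|_X .
\end{equation}
Moreover $w$ has an extension $\widetilde w$ satisfying the hypotheses of Lemma~\ref{L:free}, with $\|\widetilde w\|_X\lesssim\|w\|_X$.
\end{lemma}

\begin{proof}
Let $E$ be the projection in $L^2(\RR\times Y)$ onto the spectral region $\tau\in[\la/4,4\la]$, $\omega\in[\delta/4,10\delta]$. On its range, $T(z)=E(r-zB(z))E$ is bounded and self-adjoint. If $c$ is small, then $T(z)\approx\mu^2$ and $\|T'(z)\|\lesssim\la^2$ for $|z|\le2c\theta^2$. For a solution of $w''+Tw=F$, the quantity $e(z)=\|w'\|^2+\langle Tw,w\rangle$ thus obeys
$$
|e'|\lesssim\theta^{-2}e+\|F\|\,e^{1/2}.
$$
Our function solves this equation with $F=ELw$. Gronwall's inequality, started at $z=2c\theta^2$, gives $e(0)^{1/2}\lesssim\theta\|Lw\|_{L^2L^2}\le\la\|w\|_X$. This is \eqref{E:hyp}.

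On $-2c\theta^2\le z\le0$, let $w_1$ solve $w_1''+Tw_1=0$ with the same Cauchy data as $w$. The same inequality gives $e^{1/2}\lesssim\la\|w\|_X$ there. In $L^2$ of this strip we therefore have
$$
\|w_1\|+\mu^{-1}\|\p_zw_1\|\lesssim\|w\|_X .
$$
Choose $m$ supported in $[\frac14,10]$ and equal to $1$ on $[\frac12,9]$, and set $\widetilde w=\chi(z/c\theta^2)m(\omega/\delta)w_1$ for $z<0$. The Cauchy data still match at $z=0$. Since $mLw_1=mELw_1=0$, we have $Lmw_1=z[m,B]w_1$, which has norm $O(\la\|w\|_X)$ by \eqref{E:comm}. The cutoff in $z$ contributes $O(\la\theta^{-1}\|w\|_X)$, as in Lemma~\ref{L:basic}.
\end{proof}

We now prove \eqref{E:goal} for $w=w_\theta^+$ and $w=w_\theta^0$. Let $\eta_j(t)=\eta(t/2\theta-j)$. Multiplication by $\eta_j$ shifts $\tau$ and $\omega$ by at most $1/2\theta\le\delta/2$. Lemma~\ref{L:free} therefore applies to $\eta_jw$, once this function is extended by Lemma~\ref{L:ext} in the first case and by zero in the second. Put
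$$
H(t)=\|w(t)\|_{L^2}+\la^{-1}\|D_tw(t)\|_{L^2}+\theta\la^{-1}\|Lw(t)\|_{L^2}.
$$
Then $\|\eta_jw\|_X\lesssim\|\langle t/2\theta-j\rangle^{-2}H\|_{L^2}$, while $\|H\|_{L^p}\lesssim1$ by \eqref{E:basic}. H\"older's inequality gives $\sum_j\|\eta_jw\|_X^p\lesssim\theta^{p/2-1}$. Consequently
$$
\|w\|_{L^pL^q}^p\le\sum_j\|\eta_jw\|_{L^pL^q}^p\lesssim\bigl(\la^\gamma\theta^{\sigma-1/2}\bigr)^p\,\theta^{p/2-1},
$$
which is \eqref{E:goal}.

We will also need \eqref{E:hyp} for $w_\theta^+$ itself. Since $m_+=1$ on $[2,4]$, it gives
\begin{equation}\label{E:hyptrace}
\mu\|1_{[2\delta,4\delta]}(\omega)f\|_{L^2L^2}+\|1_{[2\delta,4\delta]}(\omega)g\|_{L^2L^2}\lesssim\la,
\qquad \la^{-1/3}\le\theta\le\theta_1 .
\end{equation}

\section{The elliptic term}

We will control $w_\theta^-$ by the oscillation of the trace $f$ on the time scale $\delta^{-1}$. Define
$$
G(t)^2=\int\delta\langle\delta s\rangle^{-2}\,\|f(t)-e^{is\rho}f(t-s)\|_{L^2(Y)}^2\,ds .
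$$

\begin{lemma}\label{L:count}
Let $\theta\in[\theta_0,\theta_1]$ be dyadic and let $0<\eps\le1$. The number of intervals $I$ for which $\delta\int_IG^2\,dt\ge\eps^2\mu$ is $O(\theta^{-1}\eps^{-4})$.
\end{lemma}

We first show that this completes the proof of Theorem~\ref{T:angle}. Where $\omega<0<\tau$, let $\Lambda=(-r)^{1/2}$. Then $\Lambda\approx\mu$ on the spectrum of $w^-_\theta$. Write $w_\theta^-=w_1+w_2$, where
$$
w_1=\chi(z/c\theta^2)\,e^{-z\Lambda}m_-(\omega/\delta)f .
$$
We may insert in this multiplier a smooth cutoff to $\tau\in[\la/4,4\la]$. On each eigenspace of $\rho$, the map $f\mapsto(\p_z/\mu)^i(\omega/\delta)^jw_1$ is then a multiplier in $\omega$ supported in $[-8\delta,-\delta]$. Its derivatives of order $l$ are $O(\delta^{-l}e^{-c'\mu z})$ for some $c'>0$, uniformly in $\rho$. Its kernel, in the sense of \eqref{E:conv}, has integral zero and is $O(\delta\langle\delta s\rangle^{-2}e^{-c'\mu z})$. Hence
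\begin{equation}\label{E:aG}
a_I(w_1)^2\lesssim\mu^{-1}\delta\int_IG^2\,dt .
\end{equation}
Replacing $f$ by $\chi(\omega/8\delta)f$ does not change $w_1$, so the kernel bound and \eqref{E:trace} also give $a_I(w_1)\lesssim1$. By \eqref{E:aG} and Lemma~\ref{L:count},
$$
\sum_Ia_I(w_1)^p\lesssim\theta^{-1}\sum_{l\ge0}2^{-l(p-4)}\lesssim\theta^{-1}.
$$

For $w_2$, observe that $(\p_z^2+r)e^{-z\Lambda}=0$, and that \eqref{E:trace} gives $\|zBw_1\|_{L^2L^2}\lesssim\la^2/\mu$. The cutoff in $z$ is treated as before. Together with \eqref{E:basic} this shows that $\|Lw_2\|_{L^2L^2}\lesssim\la/\theta$. Since $w_2$ vanishes at $z=0$, for small $c$ we have
$$
\|\p_zw_2\|^2+\mu^2\|w_2\|^2\lesssim\|\p_zw_2\|^2+\langle(zB-r)w_2,w_2\rangle=-\langle Lw_2,w_2\rangle .
$$
Thus $\|w_2\|+\mu^{-1}\|\p_zw_2\|\lesssim(\delta\theta)^{-1}$, and so $\sum_Ia_I(w_2)^2\lesssim\theta^{-1}$. Also $a_I(w_2)\le a_I(w_\theta^-)+a_I(w_1)\lesssim1$, by Lemma~\ref{L:basic}. Lemma~\ref{L:layer} now gives \eqref{E:goal} for $w_\theta^-$.

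\begin{proof}[Proof of Lemma~\ref{L:count}]
For $\frac12\le\theta\le\theta_1$ the functions $G$ and the lengths of the intervals are all comparable. We may therefore assume that $\theta\le\frac12$, so that $\delta\le\la/4$. Take $N$ of the intervals in question, with centers $t_1,\dots,t_N$. For a small constant $c_1\le\frac12$ let
$$
\theta'=\max(c_1\theta\eps^2,\la^{-1/3}),\qquad \mu'=\la\theta',\qquad\delta'=\la\theta'^2\le\delta/4 .
$$
We will integrate \eqref{E:sign} against a weight which equals $1$ on the chosen intervals and is superharmonic for an extension of $\Lambda$.

\emph{The extension of $\Lambda$.} Let $\ell(x)=x^{1/2}$ for $x\ge\delta'$, and continue $\ell$ to $[0,\delta']$ by its tangent line. For an eigenvalue $\rho$ put $\bar\rho=\max(\rho,\la/4)$, and define
$$
\Psi_\rho(x)=\ell(|x|)\,(2\bar\rho-|x|)^{1/2}\quad\text{if }|x|\le\bar\rho,\qquad
\Psi_\rho(x)=\bar\rho\quad\text{if }|x|\ge\bar\rho .
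$$
Let $\Psi$ be the operator $\Psi_\rho(\omega)$. If $\tau\ge\la/2$ and $\omega\le-\delta'$, then $\Psi^2=|\omega|(2\rho-|\omega|)=-r$, so that $\Psi=\Lambda$ in this region.

On $[0,\infty)$ the function $\Psi_\rho$ is $C^1$. It is concave there, since on $[0,\bar\rho]$ it is the product of two positive concave functions, one increasing and one decreasing. Hence
$$
\Psi_\rho(x)=\Psi_\rho(0)+\int_0^\infty\min(|x|,a)\,|\Psi_\rho''(a)|\,da .
$$
Fej\'er's formula reads $\min(|x|,a)=\int(1-\cos xs)(1-\cos as)(\pi s^2)^{-1}ds$. It follows that
\begin{equation}\label{E:levy}
\Psi_\rho(D_t)\varphi(t)=\Psi_\rho(0)\varphi(t)+\int\bigl(\varphi(t)-\varphi(t-s)\bigr)J_\rho(s)\,ds,
\end{equation}
where $J_\rho(s)=(\pi s^2)^{-1}\int_0^\infty(1-\cos as)|\Psi_\rho''(a)|\,da$ is even, nonnegative and integrable. On $[\delta/2,\delta]$ we have $|\Psi_\rho''|\gtrsim\la^{1/2}|\ell''|\approx\mu\delta^{-2}$. Therefore, uniformly in $\rho$,
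\begin{equation}\label{E:lower}
J_\rho(s)\gtrsim\mu\delta\langle\delta s\rangle^{-2},\qquad \Psi_\rho(0)\gtrsim\mu' .
\end{equation}

\emph{The weight.} Let
$$
W_0(t)=\delta^{-1/2}\int e^{itx}\,(1-|x|/\delta)_+^2\,\ell(|x|)^{-1}dx .
$$
Then $W_0\gtrsim1$ for $|t|\le\delta^{-1}$, and $\int W_0=4\pi(\delta\delta')^{-1/2}$. By P\'olya's criterion, an even, continuous, compactly supported function which is convex on $(0,\infty)$ has nonnegative Fourier transform. The amplitude above is a product of nonnegative, nonincreasing, convex functions of $|x|$, so $W_0\ge0$.

The criterion also gives $\Psi_\rho(D_t)W_0\ge0$ for every $\rho$. Indeed, with $a=(2\bar\rho-x)^{1/2}$, the second derivative of $(\delta-x)^2a$ on $(0,\delta)$ is
$$
2a+2(\delta-x)a^{-1}-\tfrac14(\delta-x)^2a^{-3},
$$
which is positive since $\delta-x\le a^2$.

Now let $W=\min\bigl(1,\,C\sum_jW_0(t-t_j)\bigr)$, with $C$ so large that $W=1$ on the chosen intervals. By \eqref{E:levy}, the inequality $\Psi_\rho(D_t)\varphi\ge0$ holds for $\varphi=1$ and is preserved by taking minima. Thus
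\begin{equation}\label{E:W}
0\le W\le1,\qquad \Psi_\rho(D_t)W\ge0\ \text{ for all }\rho,\qquad \int W\,dt\lesssim\frac N{\la\theta\theta'} .
\end{equation}

\emph{The weighted energy.} Let $\varphi$ be a Schwartz function, put $\varphi_s(t)=\varphi(t)-\varphi(t-s)$, and abbreviate $\Psi_\rho(D_t)$ to $\Psi_\rho$. Expanding by means of \eqref{E:levy} gives the identities
\begin{align*}
2\re\int W\bar\varphi\,\Psi_\rho\varphi\,dt
&=\iint W(t)|\varphi_s(t)|^2J_\rho(s)\,ds\,dt+\int\bigl(\Psi_\rho W+\Psi_\rho(0)W\bigr)|\varphi|^2dt,\\
\int W\bar\varphi\,\Psi_\rho(W\varphi)\,dt
&=\frac12\iint W(t)W(t-s)|\varphi_s(t)|^2J_\rho(s)\,ds\,dt+\int W(\Psi_\rho W)|\varphi|^2dt .
\end{align*}
The second is a ground state representation, as in \cite{FLS}. By \eqref{E:W} all terms are nonnegative, and the second expression is at most the first.

Apply this to the coefficients of $e^{-it\rho}f(t)$ in an eigenbasis of $\rho$, and sum. The quantity
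$$
\mathcal E=2\re\int W\langle\Psi f,f\rangle\,dt
$$
is finite because $f\in L^2H^{1/2}$. By \eqref{E:lower} it satisfies
\begin{equation}\label{E:coerc}
\mu\int WG^2\,dt+\mu'\int W\|f\|_{L^2(Y)}^2\,dt+\|\Psi^{1/2}(Wf)\|_{L^2L^2}^2\lesssim\mathcal E .
\end{equation}
On the other hand, if $\Phi=g+\Psi f$, the boundary inequality \eqref{E:sign} gives
\begin{equation}\label{E:upper}
\mathcal E\le2\re\int W\langle\Phi,f\rangle\,dt .
\end{equation}

\emph{The bounds for $\Phi$.} Write $\Phi=\Phi_0+\Phi_1$ with $\Phi_0=\chi(\omega/2\delta')\Phi$. We claim that
\begin{equation}\label{E:Phi}
\|\Phi_0\|_*\lesssim\mu'^{3/2},\qquad \|\Psi^{-1/2}\Phi_1\|_{L^2L^2}^2\lesssim\la/\theta' .
\end{equation}
For $\rho\le C_0\la$, the function $\chi(x/2\delta')\Psi_\rho(x)$ is $O(\mu')$ and is supported in $|x|\le4\delta'$. Its derivative has total variation $O(\mu'/\delta')$, so its kernel is $O(\mu'\delta'\langle\delta's\rangle^{-2})$. The first bound now follows from \eqref{E:trace} at the angle $\theta'$, applied to $\chi(\omega/4\delta')f$ and $\chi(\omega/2\delta')g$.

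The spectrum of $\Phi_1$ lies in $|\omega|\ge2\delta'$. The part where $\omega>0$ is covered by the bands $2\delta_j\le\omega\le4\delta_j$, with $\delta_j=2^j\delta'\le3\la/2$ and $j\ge0$. On such a band $\Psi\approx(\la\delta_j)^{1/2}$, and $\Phi$ has $L^2$ norm $O(\la)$ by \eqref{E:hyptrace}. These bands contribute $\sum_j\la^2(\la\delta_j)^{-1/2}\lesssim\la/\theta'$.

Where $\omega\le-2\delta'$ we have $\Psi=\Lambda$ and $(\p_z^2-\Lambda^2)v=Lv+zBv$. Two integrations by parts, for fixed $\tau$ and $\rho$, give
$$
\Phi=g+\Lambda f=-\int_0^\infty e^{-z\Lambda}(Lv+zBv)\,dz .
$$
In this region $\delta'\rho\le\Lambda^2\le\rho^2$. By the Cauchy--Schwarz inequality in $z$,
$$
\Lambda^{-1/2}|\Phi|\lesssim\Lambda^{-1}\|Lv\|_{L^2_z}+\Lambda^{-2}\|Bv\|_{L^2_z}
\le\delta'^{-1}\bigl(\|Lv\|_{L^2_z}+\|\rho^{-1}Bv\|_{L^2_z}\bigr).
$$
Since $B$ maps $H^1(Y)$ to $H^{-1}(Y)$, \eqref{E:v} bounds the contribution of the region by $C(\la/\delta')^2=C\theta'^{-4}\le C\la/\theta'$. This proves \eqref{E:Phi}.

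\emph{Conclusion.} Insert $\Phi=\Phi_0+\Phi_1$ in \eqref{E:upper}. Using the Cauchy--Schwarz inequality with the last two terms of \eqref{E:coerc}, and then \eqref{E:Phi}, we find
$$
\mathcal E\lesssim\frac1{\mu'}\int W\|\Phi_0\|_{L^2(Y)}^2dt+\|\Psi^{-1/2}\Phi_1\|_{L^2L^2}^2
\lesssim\mu'^2\min\Bigl(1,\int W\,dt\Bigr)+\frac\la{\theta'} .
$$
The first term of \eqref{E:coerc} is at least $N\eps^2\mu^2/\delta=N\eps^2\la$. By \eqref{E:W},
$$
N\eps^2\le C\min\bigl(\la\theta'^2,\ N\theta'/\theta\bigr)+C/\theta',
$$
where $C$ is independent of $c_1$. If $\theta'=\la^{-1/3}$, then $\la\theta'^2=1/\theta'$. Otherwise $N\theta'/\theta=c_1N\eps^2$, which is absorbed on the left when $c_1$ is small. In both cases $N\eps^2\lesssim1/\theta'\lesssim\theta^{-1}\eps^{-2}$.
\end{proof}

This completes the proofs of Theorems~\ref{T:angle} and \ref{T:str}.

\section{The critical wave equation}

Let $n=3$, and give $V$ the norm $\|(1+A)^{1/2}u\|_{L^2}$. Theorem~\ref{T:str} applies with $\gamma=1$ to the pairs $(p,q)=(5,10)$ and $(\frac92,\frac{54}5)$. By Duhamel's formula, a solution of $(\p_t^2+A)u=F$ on an interval of length at most one satisfies, for both pairs,
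\begin{equation}\label{E:lin}
\|u\|_{L^pL^q}+\|(u,u_t)\|_{L^\infty(V\times L^2)}\lesssim\|(u_0,u_1)\|_{V\times L^2}+\|F\|_{L^1L^2}.
\end{equation}
On an interval of length $T\le1$ we have $\||u|^k\|_{L^1L^2}\lesssim T^{1-k/5}\|u\|_{L^5L^{10}}^k$, with the corresponding bound for differences. The contraction principle gives unique local solutions, which continue as long as their $L^5L^{10}$ norm is finite. As $|u|^k\in L^1L^2$, the linear energy identity shows that
$$
E=\tfrac12\|u_t\|_{L^2}^2+\tfrac12Q(u)+\tfrac1{k+1}\|u\|_{L^{k+1}}^{k+1}
$$
is conserved. This controls the norm of $(u,u_t)$ in $V\times L^2$. If $k<5$, the time of existence depends only on that norm. If $k=5$ and the norm is small, the time is at least one. Cases (i) and (ii) follow.

For (iii) we follow the scheme of \cite{ShSt,BLP,BSS2}, and show that the $L^6$ norm cannot concentrate. The trace estimates used in \cite{BLP,BP} will be replaced by a one-sided variation of the domain. After reversing and translating time, we may suppose that $u$ is a solution on $(0,T]$, and we must prove that $u\in L^5((0,T];L^{10})$. Constants may now depend on $E$ and $\Gamma$. Products of complex numbers are read as real inner products. Set
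$$
e=\tfrac12|u_t|^2+\tfrac12|\nabla u|^2+\tfrac16|u|^6,\qquad
\mathcal L=\tfrac12|u_t|^2-\tfrac12|\nabla u|^2-\tfrac16|u|^6 .
$$

\begin{lemma}\label{L:ident}
Let $\varphi(t,x)$ be real and locally Lipschitz. Then
\begin{align}
\frac d{dt}\int\varphi e&=\int\varphi_te-u_t\nabla\varphi\cdot\nabla u,\label{E:a}\\
\frac d{dt}\int\varphi uu_t&=\int\varphi\bigl(|u_t|^2-|\nabla u|^2-|u|^6\bigr)+\varphi_tuu_t-u\nabla\varphi\cdot\nabla u .\label{E:b}
\end{align}
Let $X(t,x)$ be a smooth vector field on $M$, tangent to $Y$. Suppose that, for each fixed $t$, its flow $\Theta_s$ maps $\Gamma$ into $\Gamma$ for small $s\ge0$. Then, in the sense of distributions,
\begin{equation}\label{E:c}
\frac d{dt}\int u_t\,Xu\ge\int u_t\,X_tu-\langle\nabla_{\nabla u}X,\nabla u\rangle-\mathcal L\dv X .
\end{equation}
\end{lemma}

\begin{proof}
If $w$ is in the domain of $A$, then $w_s=w\circ\Theta_s\in V$ for small $s\ge0$. Since $Q(w_s-w)\ge0$,
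$$
Q(w_s)-Q(w)\ge2\langle Aw,w_s-w\rangle .
$$
Change variables in $Q(w_s)$, divide by $s$, and let $s\to0^+$. This gives
$$
\langle Aw,Xw\rangle\le\int\langle\nabla_{\nabla w}X,\nabla w\rangle-\tfrac12|\nabla w|^2\dv X .
$$
Now take $w=1_{[0,N]}(A)u$, which solves the linear equation with forcing $F_N=-1_{[0,N]}(A)|u|^4u$. Multiplication by $\varphi$ preserves $V$. Direct differentiation gives the three formulas for $w$, without the sixth power terms, and with $\int F_N\varphi w_t$, $\int F_N\varphi w$ and $\int F_NXw$ added on the right. These pass to the limit, since $(w,w_t)$ converges locally uniformly in $V\times L^2$ and $F_N$ converges in $L^1_{\rm loc}L^2$. The chain rule then produces the terms containing $|u|^6$. There is no boundary term because $X$ is tangent to $Y$.
\end{proof}

For $x_0\in M$ and $a\ge0$, let $K_a(t)$ be the closed ball of radius $t+a$ about $x_0$. Applying \eqref{E:a} to nonincreasing functions of $\operatorname{dist}(x,x_0)-t$ shows that $\int_{K_a(t)}e$ is nondecreasing in $t$. The same argument gives finite speed of propagation for the linear equation.

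\begin{lemma}\label{L:nonconc}
For each $x_0\in M$ we have $\int_{K_0(t)}|u(t)|^6\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Take coordinates centered at $x_0$ in which $\g_{ij}(0)=\delta_{ij}$, and in which $M=\{x_3\ge0\}$ if $x_0\in Y$. If $x_0$ lies on the relative boundary of $\Gamma$, we obtain $(x_1,x_2)$ by a linear change from the chart in the definition of regularity. Fix $0<\eps<\frac12$. Let $\psi$ be smooth and nonincreasing, equal to $1$ on $[0,1+\eps]$ and to $0$ on $[1+2\eps,\infty)$. Put $\varphi=\psi(|x|/t)$, so that $\varphi=1$ on $K_0(t)$ for small $t$.

There is a constant vector $\xi$ such that \eqref{E:c} applies to both of the fields
$$
\varphi\,\xi\cdot\p_x\qquad\text{and}\qquad \varphi\,(t\xi-x)\cdot\p_x .
$$
Indeed, in the case of a Lipschitz epigraph, $\Gamma$ is locally preserved by the translations in a convex cone with nonempty interior in the plane $x_3=0$. We take for $\xi$ the center of a disc of radius $2$ in this cone. In all other cases we take $\xi=0$.

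Let $\beta(t)=\int|\psi'(|x|/t)|\,e$. Since $|\nabla|x||=1+O(t)$ on the support of $\varphi$, \eqref{E:a} gives
$$
\frac d{dt}\int\varphi e\ge\frac{\eps}{2t}\,\beta(t)
$$
for small $t$. Hence $\beta(t)/t$ is integrable near $0$. Next, $|\psi'|$ is a difference of two nonincreasing Lipschitz functions, each constant on $[0,1+\eps]$ and zero beyond $1+2\eps$. The same monotonicity applies to these, so $\beta$ has a limit at $0$. By integrability, $\beta(t)\to0$.

The momentum $p(t)=\int\varphi\,u_t\,\xi\cdot\p_xu$ is bounded. Applied to the first field, \eqref{E:c} gives $p'\ge-C-C\beta(t)/t$. Therefore $p$ also has a limit at $0$.

Now consider
$$
\mathcal M(t)=\int\varphi\,\bigl(te+u_t(x\cdot\p_xu+u)\bigr).
$$
H\"older's inequality gives $\|u(t)\|_{L^2(|x|\le2t)}\lesssim t$, so $\mathcal M(t)=O(t)$. The field $X=\varphi(x-t\xi)\cdot\p_x$ satisfies the reverse of \eqref{E:c}, and
$$
X_t=-\varphi\,\xi\cdot\p_x+O(|\psi'|),\qquad \nabla X=\varphi\,{\rm Id}+O(t+|\psi'|).
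$$
We add this inequality to \eqref{E:b}, and to \eqref{E:a} with weight $t\varphi$. The error terms are $O(t+\beta+\beta^{1/2})=o(1)$. For the main terms we use
$$
e-|\nabla u|^2-3\mathcal L+\bigl(|u_t|^2-|\nabla u|^2-|u|^6\bigr)=-\tfrac13|u|^6\le0 .
$$
The result is $\frac d{dt}(\mathcal M-tp)\le-p+o(1)$. Since $p$ has a limit at $0$, integration yields
\begin{equation}\label{E:mor}
\mathcal M(t)\le tp(t)-\int_0^tp(s)\,ds+o(t)=o(t).
\end{equation}

For a lower bound, expand the square below and integrate the cross term by parts. The field $x\cdot\p_x$ is tangent to $Y$ and has divergence $3+O(t)$, so
\begin{align*}
\int\varphi\,|x\cdot\p_xu+u|^2&\le\int\varphi\,|x\cdot\p_xu|^2+2\int|\psi'|\,|u|^2\\
&\le(1+C\eps)\,t^2\int\varphi|\nabla u|^2+C_\eps t^2\beta(t)^{1/3}.
\end{align*}
Since $|u_t(x\cdot\p_xu+u)|\le\frac t2|u_t|^2+\frac1{2t}|x\cdot\p_xu+u|^2$, it follows that
$$
t^{-1}\mathcal M(t)\ge\tfrac16\int\varphi|u|^6-C\eps E-o(1),
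$$
with $C$ independent of $\eps$. Combine this with \eqref{E:mor}, and let $t\to0$ and then $\eps\to0$.
\end{proof}

We can now finish the proof of (iii). Let $t_0\le\min(1,T)$, and let $K_a$ be the union of the sets $\{t\}\times K_a(t)$ over $0<t\le t_0$. We claim that there is $\eps_0>0$, depending only on $E$ and $M$, such that
\begin{equation}\label{E:crit}
\sup_{0<t\le t_0}\|u(t)\|_{L^6(K_a(t))}\le\eps_0\quad\Longrightarrow\quad 1_{K_a}u\in L^5L^{10}.
\end{equation}
By finite speed of propagation, $u$ agrees on $K_a$ with the linear solution $u^\flat$ that has the same data at $t_0$ and the forcing $-1_{K_a}|u|^4u$. Let $N(t)$ be the norm of $1_{K_a}u$ in $L^{9/2}([t,t_0];L^{54/5})$. H\"older's inequality gives
$$
\|1_{K_a}u\|_{L^5([t,t_0];L^{10})}^5\le\eps_0^{1/2}N(t)^{9/2}.
$$
Applying \eqref{E:lin} to $u^\flat$, we get $N(t)\le C+C\eps_0^{1/2}N(t)^{9/2}$. The function $N$ is continuous on $(0,t_0]$ and vanishes at $t_0$. It therefore stays bounded if $\eps_0$ is small, which proves \eqref{E:crit}.

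By Lemma~\ref{L:nonconc}, \eqref{E:crit} applies with $a=0$ when $t_0$ is small. The corresponding $(u^\flat,u^\flat_t)$ is then continuous in $V\times L^2$ up to $t=0$, and hence $\int_{K_0(t)}e\to0$. We can thus decrease $t_0$, and then choose $a>0$, so that $\int_{K_a(t_0)}e\le\eps_0^6/6$. By monotonicity of the local energy, the hypothesis of \eqref{E:crit} holds for this $a$. So $u$ belongs to $L^5L^{10}$ on the product of $(0,t_0]$ with the ball of radius $a$ about $x_0$. Finitely many such balls cover $M$, and Theorem~\ref{T:nlw} follows.\qed

\end{document}
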